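\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{openproblem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\title[Persistent homology of critical Sobolev functions]{Persistent homology of critical Sobolev functions in intermediate degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
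\subjclass[2020]{46E35 (55N31, 31B15, 58E05)}
\keywords{Persistence barcode; critical Sobolev space; conformal capacity; linking; coarse nodal count}

\begin{document}

\begin{abstract}
The persistence barcode of a continuous function $f$ on a closed Riemannian manifold of dimension $m$ is estimated by critical Sobolev norms, even though these norms do not control the oscillation of $f$. In every homological degree $1\le j\le m-2$, the sum of the $m$-th powers of the lengths of the bounded bars is at most a constant multiple of the conformal energy $\int\abs{Df}^m$. Corresponding estimates are obtained in $W^{s,m/s}$ for every order $0<s\le 2$. They are shown to fail in the degrees $0$ and $m-1$, and in all the degrees for the integer orders $4\le k<m$. As a consequence, the rank of the linking pairing between two compact subsets of the sphere is bounded linearly by their conformal capacity.
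\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Estimates on barcodes}
Let $\M$ be a closed connected Riemannian manifold of dimension $m$. The \emph{barcode} in degree $j$ of a continuous function $f:\M\to\R$ is a collection of intervals, called \emph{bars}. Each bar records the levels $t$ at which one class is alive in $H_j(\{f\le t\})$, with coefficients in a fixed field. Exactly $b_j(\M)=\dim H_j(\M)$ bars are unbounded. We write $\mathcal B_j(f)$ for the collection of the bounded bars, and $N_j(f,\delta)$ for the number of those that are longer than $\delta$. This number measures how much topology of the sublevel sets survives perturbations of size $\delta$.

David \textsc{Cohen-Steiner}, Herbert \textsc{Edelsbrunner}, John \textsc{Harer} and Yuriy \textsc{Mileyko} have bounded $N_j(f,\delta)$ by a multiple of $\delta^{-m}\norm{Df}_{L^\infty}^m$ \cite{CEHM} (see also \cite{Yomdin}). On surfaces, the total length of the bounded bars is controlled by the $W^{2,2}$ norm \cite{PPS}. In every dimension, Lev \textsc{Buhovsky}, Jordan \textsc{Payette}, Iosif \textsc{Polterovich}, Leonid \textsc{Polterovich}, Egor \textsc{Shelukhin} and Vuka\v{s}in \textsc{Stojisavljevi\'c} have proved that if $k$ is a positive integer and $kp>m$, then
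\begin{equation}\label{eq_known}
 N_j(f,\delta)\le \frac{C}{\delta^{m/k}}\,\norm{f}_{W^{k,p}}^{m/k}
\end{equation}
\cite[theorem 1.12 and the remarks after it]{BPPPSS}. Their coarse versions of the theorems of Courant and B\'ezout rest on this estimate.

\subsection{The critical exponent}
The power $m/k$ in \eqref{eq_known} does not depend on $p$. The estimate would be invariant under scaling at the \emph{critical exponent} $p=m/k$, and this case would imply all the others by H\"older's inequality. It is excluded in \cite{BPPPSS}, where $f$ is approximated uniformly by polynomials on small cubes. We are not aware of any estimate on barcodes when $kp=m$ and $p>1$.

The difficulty is that points then have zero capacity \cite{AH}. A function with an arbitrarily small norm can have any number of spikes of height $1$, with further spikes nested inside them. No approximation by a controlled number of polynomial pieces is possible, and the stability of barcodes under uniform perturbations does not apply. The spikes do create long bars in the degrees $0$ and $m-1$. The problem is to decide what happens in the other degrees.

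\subsection{Estimates in intermediate degrees}
Our first result is that the conformal energy controls the barcode in all the remaining degrees, in a form stronger than \eqref{eq_known}.

\begin{theorem}[Total persistence controlled by the conformal energy]\label{thm_conformal}
Let $m\ge3$. There is a constant $C$, depending only on $\M$, such that for every $j\in\{1,\dotsc,m-2\}$ and every continuous $f\in W^{1,m}(\M)$,
\[
 \sum_{I\in\mathcal B_j(f)}\abs{I}^m\le C\int_{\M}\abs{Df}^m .
\]
\end{theorem}

Both sides are invariant under conformal transformations. Disjoint rescaled copies of one function show that the exponent $m$ on the left cannot be lowered (see lemma~\ref{lem_link}).

Theorem~\ref{thm_conformal} is the case $s=1$ of the next statement, in which $W^{s,p}$ is the Sobolev--Slobodeckij space when $s$ is not an integer.

\begin{theorem}[Barcodes controlled by critical norms of order at most two]\label{thm_orders}
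Let $m\ge3$, $s\in(0,2]$ and $p=m/s$. There is a constant $C$, depending only on $\M$ and $s$, such that for every $j\in\{1,\dotsc,m-2\}$, every continuous $f\in W^{s,p}(\M)$ and every $\delta>0$,
\[
 N_j(f,\delta)\le \frac{C}{\delta^{p}}\,\norm{f}_{W^{s,p}}^{p}.
\]
If $s<2$, then moreover
\[
 \sum_{I\in\mathcal B_j(f)}\abs I^p\le C\,\norm f_{W^{s,p}}^p .
\]
\end{theorem}

Some restriction is needed both on the degree and on the order.

\begin{theorem}[Failure of the critical estimate]\label{thm_failure}
Let $k\in\{1,\dotsc,m-1\}$, $p=m/k$ and $j\in\{0,\dotsc,m-1\}$. If $j\in\{0,m-1\}$, or if $2p<\max(m-j,j+1)$, then
\[
 \sup_{f\in C^\infty(\M)}\ \frac{N_j(f,1/2)}{1+\norm f_{W^{k,p}}^p}=+\infty .
\]
\end{theorem}

The situation for \eqref{eq_known} at $p=m/k>1$ is therefore the following. When $k\in\{1,2\}$, it holds in the degrees $1,\dotsc,m-2$ and fails in the degrees $0$ and $m-1$. When $k\ge4$, it fails in all the degrees $0,\dotsc,m-1$. When $k=3$, it fails outside the band $m/3\le j\le 2m/3-1$. We have not been able to decide what happens inside this band (see open problem~\ref{pb_three}).

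Truncation localizes theorem~\ref{thm_conformal} between two levels.

\begin{corollary}[Estimate on persistent Betti numbers]\label{cor_rank}
Under the assumptions of theorem~\ref{thm_conformal}, if $a<b$, then
\[
 \rank\bigl(H_j(\{f\le a\})\to H_j(\{f<b\})\bigr)\le b_j(\M)+\frac{C}{(b-a)^m}\int_{\{a<f<b\}}\abs{Df}^m .
\]
\end{corollary}

With $f=\pm\abs u$, where $u$ is a continuous section of a vector bundle, this extends the coarse nodal estimates of \cite[theorem 1.1]{BPPPSS} to $W^{1,m}$ in the intermediate degrees.

If $A$ and $B$ are disjoint compact subsets of $\mathbb S^m$, the corollary gives
\[
 \rank\bigl(H_j(A)\to H_j(\mathbb S^m\setminus B)\bigr)\le C\inf\Bigl\{\int_{\mathbb S^m}\abs{Df}^m : f\in C^\infty(\mathbb S^m),\ f\vert_A\le0,\ f\vert_B\ge1\Bigr\}.
\]
For polyhedra, the left-hand side is the rank of the linking pairing, and the infimum is always the conformal capacity of the pair. Lower bounds on the capacity of two continua go back to Charles \textsc{Loewner} \cite{Loewner}. Bounds on conformal invariants by crossing numbers are due to Michael \textsc{Freedman} and Zheng-Xu \textsc{He} \cite{FH}. The inequality above counts independent links.

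\medskip
The proofs work with an extension $F$ of $f$ to $\M\times(0,1]$, endowed with its metric of hyperbolic type. We count the unit cells on which $F$ is far from being affine. Bounding topology by the size of the bad set of such an extension is a technique of Jean \textsc{Bourgain}, Ha\"im \textsc{Brezis} and Petru \textsc{Mironescu} for the degree \cite{BBM}, developed for homotopy classes on general manifolds by Jean \textsc{Van Schaftingen} \cite{VS}. The use of affine approximation at all scales goes back to Jos\'e \textsc{Dorronsoro} \cite{Dorronsoro}.

Below the bad cells, $f$ need not be uniformly close to $F$, but every continuum of the right size contains a point where it is. We show that this weaker property can replace uniform approximation in the degrees $1,\dotsc,m-2$. The small components of sublevel and superlevel sets can be deleted one at a time, starting from the smallest (section~\ref{sec_removal}). This reduces the problem to a smooth function whose critical set consists of a controlled number of points, and of spheres which create no class in these degrees (section~\ref{sec_main}). The Sobolev norms enter only in section~\ref{sec_sobolev}. The questions left open are collected in section~\ref{sec_problems}.

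\section{Barcodes and linking}

\subsection{Comparison of barcodes}
We refer to \cite{PRSZ} for persistence modules. The barcode of a Morse or Morse--Bott function is finite and consists of intervals $[b,d)$. By the stability theorem \cite{CEH},
\[
 N_j\bigl(f,\delta+2\norm{f-g}_{L^\infty}\bigr)\le N_j(g,\delta).
\]
The barcode of a continuous function is the limit of the barcodes of its uniform approximations by Morse functions, and $N_j(\cdot,\delta)$ is lower semicontinuous under uniform convergence. We also have
\begin{equation}\label{eq_layer}
 \sum_{I\in\mathcal B_j(f)}\abs I^p=p\int_0^\infty\delta^{p-1}N_j(f,\delta)\dd\delta .
\end{equation}
A continuous function in $W^{s,p}$ can be approximated by Morse functions simultaneously in $W^{s,p}$ and uniformly. By Fatou's lemma, it thus suffices to prove theorems~\ref{thm_conformal} and~\ref{thm_orders} for Morse functions.

We will use a one-sided form of stability, due to Ulrich \textsc{Bauer} and Michael \textsc{Lesnick} \cite[sections 5 and 6]{BL}.

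\begin{lemma}[Induced matching]\label{lem_BL}
Let $\phi:V\to W$ be a morphism between persistence modules whose barcodes are finite and consist of intervals $[b,d)$. Assume that for every $t$, the map $V_t\to V_{t+\eta}$ vanishes on $\ker\phi_t$. Then there is an injection from the bars of $V$ longer than $\eta$ into the bars of $W$, which sends $[b,d)$ to a bar $[b',d')$ with $b'\le b$ and $d-\eta\le d'\le d$.
\end{lemma}

\subsection{Functions with many long bars}
Lower bounds on barcodes come from linked spheres.

\begin{lemma}[Bars from linked spheres]\label{lem_link}
Let $c_1,\dotsc,c_n$ and $d_1,\dotsc,d_n$ be the boundaries of embedded discs, of dimensions $j+1$ and $m-j$ respectively, in a chart of $\M$ diffeomorphic to $\R^m$. Assume that $f\le a$ on each $c_i$, that $f\ge b>a$ on each $d_i$, and that the linking number of $c_i$ and $d_l$ is $\pm1$ if $i=l$ and $0$ otherwise. Then $N_j(f,\delta)\ge n$ for every $\delta<b-a$.
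\end{lemma}

\begin{proof}
By stability we can assume that $f$ is a Morse function. The intersection numbers with the discs bounded by the $d_l$ show that the $c_i$ are independent in $H_j(\{f\le t\})$ for every $t\in[a,b)$. They vanish in $H_j(\M)$. Hence at least $n$ bounded bars contain $[a,b)$.
\end{proof}

The examples of theorem~\ref{thm_failure} place spikes along a narrow ridge.

\begin{proof}[Proof of theorem~\ref{thm_failure}]
We will apply lemma~\ref{lem_link}, whose assumptions are symmetric under the change of $(f,j)$ into $(-f,m-1-j)$. We can thus assume that either $j=0$, or $j\ge1$ and $2p<m-j$.

Let $\zeta\in C_c^\infty(B_2;[0,1])$ be equal to $1$ on $B_1\subset\R^m$. Given a positive integer $L$, we set $h(x)=\frac1L\sum_{l=1}^L\zeta(2^lx)$. This function is supported in $B_1$ and equals $1$ on $B_\theta$, where $\theta=2^{-L}$. The derivatives of its terms have disjoint supports and $kp=m$, so that by Poincar\'e's inequality
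\[
 \norm{h(\cdot/R)}_{W^{k,p}}^p\le CL^{1-p}\qquad\text{for every }R\in(0,1].
\]

In a chart, we write $x=(y,z)\in\R^j\times\R^{m-j}$. We fix a nonnegative cutoff function $\chi$ which equals $1$ when $\abs y\le1$ and $\abs z\le1$. For small $R$, we take points $z_0,\dotsc,z_n\in B_{1/2}\subset\R^{m-j}$ at mutual distances at least $3R$, with $n\ge cR^{-(m-j)}$. We define
\[
 f(y,z)=-\frac{\chi(y,z)\abs y^2}{(\theta R)^2}-\sum_{i=0}^n h\Bigl(\frac{(y,z-z_i)}R\Bigr),
\]
where the first term is absent if $j=0$.

For $i\ge1$, we have $f\le-1$ on the boundary $c_i$ of $\{\abs y\le1\}\times[z_0,z_i]$, and $f=0$ on $d_i=\{0\}\times\partial B_R(z_i)$. The cycle $c_i$ meets $\{y=0\}$ only at $(0,z_0)$ and $(0,z_i)$. Lemma~\ref{lem_link} therefore applies and gives $N_j(f,1/2)\ge n$. On the other hand,
\[
 \norm f_{W^{k,p}}^p\le C(\theta R)^{-2p}+CnL^{1-p},
\]
again without the first term if $j=0$. When it is present, this term is $o(n)$ as $R\to0$, since $2p<m-j$. We conclude by letting $R\to0$ and then $L\to\infty$.
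\end{proof}

\section{Removal of small components}\label{sec_removal}

From now on, $m\ge3$ and $1\le j\le m-2$. After multiplying the metric by a constant, we assume that the injectivity radius of $\M$ is larger than $100$. A \emph{continuum} is a nonempty compact connected set. In this section, $F:\M\times(0,1]\to\R$ is any function.

\begin{definition}[Calm points]\label{def_calm}
A point $(x,r)\in\M\times(0,1]$ is \emph{$\eta$-calm} whenever every continuum that meets $\bar B_r(x)$ and has diameter at least $r/5$ contains a point $y$ such that $\abs{f(y)-F(x,r)}\le\eta$.
\end{definition}

The next proposition is our substitute for the stability theorem. It does not assume that $f-g$ is uniformly small.

\begin{proposition}[Comparison of barcodes through calm points]\label{prop_removal}
Let $f$ be a Morse function, let $g$ be a Morse--Bott function, let $\rho:\M\to(0,1]$ be $1$-Lipschitz and let $\eta>0$. Assume that $(x,r)$ is $\eta$-calm whenever $r\le\rho(x)$, and that $\abs{g(x)-F(x,\rho(x))}\le\eta$ for every $x\in\M$. Then for every $\theta\ge0$,
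\[
 N_j(f,\theta+5\eta)\le N_j(g,\theta).
\]
\end{proposition}

\begin{proof}
We call a continuum $K$ \emph{small} if $2\diam K<\min_K\rho$, and \emph{large} otherwise. A continuum that contains a large one is large. If $K$ is large and $x\in K$, then
\begin{equation}\label{eq_large}
 \rho(x)\le3\diam K .
\end{equation}
If moreover $d(x,y)\le\rho(x)/2$, then $d(x,y)\le\rho(y)\le\frac32\rho(x)\le5\diam K$. Since $(y,\rho(y))$ is calm, it follows that
\begin{equation}\label{eq_g_large}
 \min_Kf-2\eta\le g\le\max_Kf+2\eta\qquad\text{on }\bar B_{\rho(x)/2}(x).
\end{equation}

The sublevel and superlevel sets of $f$ have finitely many components. For such a set $A$, we denote by $A^*$ the union of its large components. By \eqref{eq_g_large}, projection followed by inclusion defines a map
\[
 \phi_t:H_j(\{f\le t\})\longrightarrow H_j(\{f\le t\}^*)\longrightarrow H_j(\{g\le t+2\eta\}).
\]
These maps form a morphism of persistence modules. Indeed, let $t\le t'$, and let $K$ be a component of $\{f\le t\}$, contained in a component $K'$ of $\{f\le t'\}$. Commutativity on $H_j(K)$ is clear if $K$ and $K'$ are both large or both small. If $K$ is small and $K'$ is large, we pick $x\in K$. Then $K\subset\bar B_{\rho(x)/2}(x)\subset\{g\le t'+2\eta\}$, by \eqref{eq_g_large} for $K'$. As $j\ge1$, both compositions vanish on $H_j(K)$.

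In view of lemma~\ref{lem_BL}, it remains to prove that every $c\in\ker\phi_t$ vanishes in $H_j(\{f<t+5\eta\})$. We set $A=\{f\le t\}$ and $B=\{f\ge t+5\eta\}$. We list the small components of $A$ and of $B$ together as $K_1,\dotsc,K_n$, by nondecreasing diameter. Let $A^i$ and $B^i$ be what remains of $A$ and $B$ after deleting $K_1,\dotsc,K_i$, and let $c^i$ be the projection of $c$ on $H_j(A^i)$. We prove by downward induction on $i$ that
\begin{equation}\label{eq_induction}
 c^i=0\qquad\text{in }H_j(\M\setminus B^i).
\end{equation}
The case $i=0$ is the required statement. The case $i=n$ holds because $\phi_t(c)=0$ and because $g\ge t+3\eta$ on $B^n=B^*$, by \eqref{eq_g_large}.

We assume \eqref{eq_induction} for some $i\ge1$. We pick $x\in K_i$ and set $r=\diam K_i$ and $D=\bar B_r(x)\supset K_i$. We claim that $D$ does not meet both $A^{i-1}$ and $B^{i-1}$. This is clear if $r=0$. If $r>0$, every component of these two sets that meets $D$ has diameter at least $r/3$. For small components this follows from the ordering. For large ones it follows from \eqref{eq_large}, since $\rho>r$ on $D$. As $(x,r)$ is calm, meeting both sets would give $t+4\eta\le F(x,r)\le t+\eta$. This proves the claim.

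If $K_i\subset A$, then $D$ is disjoint from $B^{i-1}=B^i$. The class $c^{i-1}-c^i$ is carried by the contractible set $D$, and so \eqref{eq_induction} holds for $i-1$.

If $K_i\subset B$, then $A^{i-1}=A^i\subset\M\setminus D$ and $c^{i-1}=c^i$. The groups $H_l(\M,\M\setminus D)$ vanish for $l\ne m$, and $j+1<m$. Hence $H_j(\M\setminus D)\to H_j(\M)$ is injective and $H_{j+1}(\M\setminus D)\to H_{j+1}(\M)$ is onto. By the first fact, the class $c^i$, which vanishes in $\M$, also vanishes in $\M\setminus K_i$. By the second, the connecting map is zero in the Mayer--Vietoris sequence
\[
 H_{j+1}(\M)\longrightarrow H_j(\M\setminus B^{i-1})\longrightarrow H_j(\M\setminus B^i)\oplus H_j(\M\setminus K_i)
\]
of the open cover $\M=(\M\setminus B^i)\cup(\M\setminus K_i)$. The last arrow is thus injective, and \eqref{eq_induction} again holds for $i-1$.
\end{proof}

\section{Estimates of barcodes by an extension}\label{sec_main}

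For every integer $k\ge0$, we fix a maximal $2^{-k}$-separated subset of $\M$. To each of its points $x_Q$ we attach the \emph{cell}
\[
 Q=\bar B_{r_Q}(x_Q)\times[r_Q/2,r_Q],\qquad r_Q=2^{-k}.
\]
The cells cover $\M\times(0,1]$ and have comparable sizes in the metric $(\mathrm dx^2+\mathrm dr^2)/r^2$. For a smooth function $F$ on $\M\times(0,1]$, we set
\[
 \omega=r\abs{\partial_rF}+r^2\abs{\partial_r\nabla F}+r^2\abs{\nabla^2F}+r^2\abs{\nabla F},
 \qquad\omega_Q=\max_Q\omega,
\]
where $\nabla$ is the covariant derivative on $\M$. The Sobolev estimates will be deduced from the following one.

\begin{theorem}[Barcodes controlled by an extension]\label{thm_extension}
For every $q>1$ there is a constant $C$, depending only on $\M$ and $q$, with the following property. If $F$ is continuous on $\M\times[0,1]$ and smooth on $\M\times(0,1]$, and if $f=F(\cdot,0)$ is a Morse function, then for every $\delta>0$,
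\[
 N_j(f,\delta)\le C\sum_Q\min\Bigl(1,\frac{\omega_Q}\delta\Bigr)^q .
\]
\end{theorem}

We set $S=\sum_Q\min(1,\omega_Q)^q$ and we assume that $S$ is finite. For a finite nonempty set $Z\subset\M\times(0,1]$, we define
\begin{equation}\label{eq_sigma}
 \sigma(x)=\frac1{100}\min_{(z,\ell)\in Z}\bigl(d(x,z)+\ell\bigr).
\end{equation}
This function is positive and $\frac1{100}$-Lipschitz.

\subsection{Bad cells}
We first find a controlled number of cells below which $F$ is nearly affine and is close to $f$ somewhere on each continuum.

\begin{lemma}[The region below the bad cells]\label{lem_good}
For every $\varepsilon\in(0,1)$, there is a set $Z$ with $\#Z\le C(1+S)$ such that $\sigma\le\frac1{50}$ and such that, whenever $r\le10\sigma(x)$,
\begin{enumerate}
\item[(i)] $\omega(x,r)\le\varepsilon$;
\item[(ii)] every continuum that meets $\bar B_r(x)$ and has diameter at least $r/5$ contains a point $y\in\bar B_{2r}(x)$ with $\abs{f(y)-F(y,r)}\le\varepsilon$.
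\end{enumerate}
Moreover, $\sigma\ge\frac1{100}$ if $S\le S_0$. The constants $C$ and $S_0>0$ depend only on $\M$, $q$ and $\varepsilon$.
\end{lemma}

\begin{proof}
We set $a_Q=\min(1,\omega_Q)$. We write $Q\prec P$ when $r_Q\le r_P$ and $d(x_Q,x_P)\le4r_P$, and we define
\[
 \Omega_P=\sum_{Q\prec P}\Bigl(\frac{r_Q}{r_P}\Bigr)^{1/2}a_Q^q .
\]
For a given $Q$, there are boundedly many cells $P\succ Q$ of each size, so that $\sum_P\Omega_P\le CS$. Let $\varepsilon'\in(0,\varepsilon^q)$ be fixed below. We let $Z$ be the set of the points $(x_P,r_P)$ for which $r_P=1$ or $\Omega_P>\varepsilon'$. This gives the bound on $\#Z$ and the two bounds on $\sigma$.

Let $r\le10\sigma(x)$ and let $P$ be a cell containing $(x,r)$. Then $d(x,x_P)+r_P\le4r<100\sigma(x)$, and hence $\Omega_P\le\varepsilon'$. This implies (i).

Let $K$ be a continuum as in (ii), and let $y_0\in K\cap\bar B_r(x)$. Then $K$ meets the sphere of centre $y_0$ and radius $\tau$ for every $\tau\in[0,r/10]$. For $2^{-k}\le r_P$, let $u_k(\tau)$ be the maximum of $a_Q$ over the cells $Q\prec P$ such that $r_Q=2^{-k}$ and $\abs{d(x_Q,y_0)-\tau}\le r_Q$. Each cell is involved for an interval of values of $\tau$ of length at most $2r_Q$, and so
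\[
 \fint_0^{r/10}u_k(\tau)^q\dd\tau\le40\Bigl(\frac{2^{-k}}{r_P}\Bigr)^{1/2}\Omega_P .
\]
By H\"older's inequality, the average of $\sum_ku_k$ is at most $C(\varepsilon')^{1/q}$, which is at most $\varepsilon$ if $\varepsilon'$ is small enough. We choose $\tau$ with $\sum_ku_k(\tau)\le\varepsilon$, and $y\in K$ with $d(y,y_0)=\tau$.

The segment $\{y\}\times(0,r]$ is covered by cells involved in the definition of the numbers $u_k(\tau)$. For these cells $a_Q=\omega_Q$, because $\varepsilon<1$. Therefore
\[
 \abs{f(y)-F(y,r)}\le\int_0^r\omega(y,t)\frac{\mathrm dt}t\le\sum_ku_k(\tau)\le\varepsilon.\qedhere
\]
\end{proof}

\subsection{Necks}
The integral $\int_\M\sigma^{-m}$ is not controlled by $\#Z$, since the points of $Z$ can lie at widely separated scales. The excess is concentrated on annuli. We find them with the farthest point ordering \cite{Gonzalez}, as in the construction of net-trees of linear size \cite{HM}.

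\begin{lemma}[Decomposition into necks]\label{lem_necks}
Assume that the function $\sigma$ in \eqref{eq_sigma} satisfies $\sigma\le\frac1{50}$. Then there are at most $C\,\#Z$ pairwise disjoint annuli $\{a<d(\cdot,z)<b\}$, called \emph{necks}, with $0<a<b\le8$, such that on each of them
\begin{equation}\label{eq_neck}
 \frac{d(\cdot,z)}{400}\le\sigma\le\frac{d(\cdot,z)}{50},
\end{equation}
and such that the integral of $\sigma^{-m}$ outside the necks is at most $C\,\#Z$. The constant $C$ depends only on $\M$.
\end{lemma}

\begin{proof}
We endow $\M\times[0,1]$ with the doubling metric $D((z,\ell),(z',\ell'))=d(z,z')+\abs{\ell-\ell'}$, and we identify $x$ with $(x,0)$. Then $\varrho=100\sigma\le2$ is the distance to $Z$. We order $Z$ as $P_i=(z_i,\ell_i)$, so that each $P_i$ maximizes the distance to its predecessors among the points of $Z$. We call this distance $R_i$, with the convention $R_1=\diam\M+2$. The sequence $(R_i)$ is nonincreasing, and $D(P_i,P_k)\ge R_k$ whenever $i<k$.

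We first note that
\begin{equation}\label{eq_first}
 \text{if $0<t\le R_1$ and $i$ is the first index with $D(x,P_i)\le\varrho(x)+t$, then $R_i\ge t$.}
\end{equation}
Indeed, a point of $Z$ nearest to $x$ is at distance more than $t$ from all the predecessors of $P_i$.

We define
\[
 T_i=\{\ell_i,R_i\}\cup\{R_k : k>i\text{ and }D(P_i,P_k)\le10R_k\}.
\]
The predecessors of $P_k$ are $R_k$-separated, so each $k$ contributes to boundedly many sets $T_i$. Thus $\sum_i\#T_i\le C\,\#Z$. The necks are the nonempty sets $\{d(\cdot,z_i)\in J\}$, where $J$ is a component of
\[
 (\ell_i,R_i)\setminus\bigcup_{\tau\in T_i}[\tau/10,10\tau].
\]

Let $x$ lie in such a neck and let $r=d(x,z_i)$. Then $10\ell_i<r<R_i/10$ and $\varrho(x)\le D(x,P_i)\le1.1\,r$. If we had $\varrho(x)<r/4$, then \eqref{eq_first} with $t=r/4$ would give an index $k$ with $D(x,P_k)<r/2$ and $R_k\ge r/4$. Then $r/2\le D(P_i,P_k)\le1.6\,r<R_i$, so that $k>i$ and $r/4\le R_k\le1.6\,r$. This would imply $R_k\in T_i$ and $r\in[R_k/10,10R_k]$, which is excluded. We have proved \eqref{eq_neck}, and also that $r\le8$.

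If $x$ were in necks with indices $i<k$, at distances $r$ and $r'$ from their centres, we would have $r\le4\varrho(x)\le4.4\,r'$. Then $D(P_i,P_k)\le1.1(r+r')<6r'<R_k$, which is impossible. The necks are thus disjoint.

Finally, let $x$ lie in no neck. By \eqref{eq_first} with $t=\varrho(x)$, there is an index $i$ such that $r=d(x,z_i)$ satisfies $r+\ell_i\le2\varrho(x)\le2R_i$. Either $r\le10\ell_i$, or $r\ge R_i/10$, or $r\in[\tau/10,10\tau]$ for some $\tau\in T_i$. In each case there is $\tau\in T_i$ such that $d(x,z_i)\le10\tau$ and $\varrho(x)\ge\tau/20$. For each pair $(i,\tau)$, the integral of $\sigma^{-m}$ over the set defined by these two inequalities is bounded by a constant.
\end{proof}

\subsection{A function with few critical points}
We now choose the scale $\rho$ and the function $g$ for proposition~\ref{prop_removal}. Where $F$ is steep, $\rho$ has to be much smaller than $\sigma$. The many cells which appear there are harmless, because they carry no critical point.

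\begin{proposition}[Construction of the comparison function]\label{prop_g}
There are constants $\varepsilon\in(0,1)$ and $C$, depending only on $\M$, with the following property. If $Z$ is given by lemma~\ref{lem_good} for this $\varepsilon$, then there are a $1$-Lipschitz function $\rho:\M\to(0,1]$ and a smooth function $g$ such that
\begin{enumerate}
\item[(i)] $(x,r)$ is $5$-calm whenever $r\le\rho(x)$;
\item[(ii)] $\abs{g(x)-F(x,\rho(x))}\le C$ for every $x\in\M$;
\item[(iii)] the critical set of $g$ consists of at most $C\,\#Z$ nondegenerate points and of finitely many geodesic spheres of radius at most $8$, near each of which $g$ is a Morse function of the distance to the centre;
\item[(iv)] if $\sigma\ge\frac1{100}$, then $\osc_\M g\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\varepsilon\le\frac1{100}$. All the constants in this proof depend only on $\M$.

\emph{The scale.} We set $V(x)=(\nabla F)(x,\sigma(x))$ and $v=\abs V$. By lemma~\ref{lem_good}~(i),
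\begin{equation}\label{eq_v}
 \abs{\nabla v}\le\frac\varepsilon{\sigma^2}\quad\text{almost everywhere},\qquad
 \abs{\nabla F(x,r)-V(x)}\le\frac\varepsilon r\quad\text{if }r\le\sigma(x).
\end{equation}
We define $\rho$ by
\[
 \frac1\rho=\frac1\sigma+v .
\]
Then $\rho\le\sigma$, $\rho v=1-\rho/\sigma$ and $\abs{\nabla\rho}\le\frac1{100}+\varepsilon\le\frac1{50}$. If $r\le\rho(x)$, then $\abs{\nabla^2F(\cdot,r)}\le\varepsilon/r^2$ on $\bar B_{2r}(x)$. On this ball we thus have $\abs{\nabla F(\cdot,r)}\le v(x)+3\varepsilon/r\le2/r$, and so $\abs{F(\cdot,r)-F(x,r)}\le4$. Together with lemma~\ref{lem_good}~(ii), this gives (i).

\emph{Smoothing.} Since $\rho$ is $\frac1{50}$-Lipschitz, there is a finite cover of $\M$ by balls $B_i=B_{\rho_i}(x_i)$, with $\rho_i=\rho(x_i)$, whose doubles $2B_i$ have bounded overlap. We have $\abs{\rho-\rho_i}\le\rho_i/25$ on $2B_i$. Let $\chi_i\in C^\infty_c(2B_i;[0,1])$ be equal to $1$ on $B_i$, with $\abs{\nabla^l\chi_i}\le C\rho_i^{-l}$ for $l\le2$. We set $\psi_i=\chi_i/\sum_l\chi_l$ and
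\[
 g_1=\sum_i\psi_i\,F(\cdot,\rho_i).
\]
To estimate $g_1$ at a point $x$, we freeze $r=\rho(x)$ and we write
\[
 g_1=F(\cdot,r)+\sum_i\psi_i\bigl(F(\cdot,\rho_i)-F(\cdot,r)\bigr).
\]
By lemma~\ref{lem_good}~(i), the derivatives of order $l\le2$ of the relevant differences are bounded at $x$ by $C\varepsilon r^{-l}$. With \eqref{eq_v}, we obtain
\begin{equation}\label{eq_g1}
 \abs{g_1-F(\cdot,\rho(\cdot))}+\rho\abs{\nabla g_1-V}+\rho^2\abs{\nabla^2g_1}\le C\varepsilon\le\tfrac14,
\end{equation}
where we now fix $\varepsilon$. In particular, $\rho\abs{\nabla g_1}\le2$ everywhere, and
\begin{equation}\label{eq_steep}
 \rho\abs{\nabla g_1}\ge\tfrac14\qquad\text{wherever }\rho\le\sigma/2 .
\end{equation}

\emph{The necks.} We consider a neck $\{a<r<b\}$ of lemma~\ref{lem_necks}, where $r$ now denotes the distance to its centre. Let $1/r_*$ be the value of $v$ at some point of the sphere $\{r=b\}$, with $r_*\in(0,+\infty]$. We integrate the first inequality of \eqref{eq_v} outwards along a radius and then along this sphere. In view of \eqref{eq_neck}, we get $\abs{v-1/r_*}\le C_1/r$ on the neck. It follows that on the neck
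\begin{equation}\label{eq_transition}
 \rho\ge r/C\quad\text{if }r\le r_*,\qquad\qquad\rho\le\sigma/2\quad\text{if }r\ge(C_1+400)\,r_* .
\end{equation}

We set $b'=\min(b,r_*)$. We call $\{a<r<b'\}$ the \emph{flat part} of the neck, and we say that it is \emph{long} if $b'\ge100a$. On a long flat part, $r\abs{\nabla g_1}+r^2\abs{\nabla^2g_1}\le C$, so that $g_1$ has bounded oscillation on each concentric sphere. We restrict $g_1$ to one radius, modify this restriction near both ends, and perturb it slightly in between. This yields a Morse function $h$ on $[a,b']$ such that
\[
 \abs{h(r)-g_1}+r\abs{h'(r)}+r^2\abs{h''(r)}\le C,\qquad
 rh'(r)=1\ \text{ for }r\in[2a,4a]\cup[b'/4,b'/2].
\]
With a radial cutoff function, we replace $g_1$ by $h(r)$ on the \emph{radial zone} $\{2a<r<b'/2\}$, and we leave it unchanged outside the flat part. We call $\{4a\le r\le b'/4\}$ the \emph{core}. After doing so in every long flat part, we obtain a smooth function $g_2$ with
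\[
 \abs{g_2-g_1}+\rho\abs{\nabla g_2}+\rho^2\abs{\nabla^2g_2}\le C .
\]

Let $E$ be the set of the points outside the radial zones which either lie in a long flat part or satisfy $\rho>\sigma/2$. By \eqref{eq_transition}, the intersection of $E$ with a neck lies in three concentric annuli with bounded ratios of radii, and $\rho\ge r/C$ on this intersection. Lemma~\ref{lem_necks} therefore gives
\begin{equation}\label{eq_E}
 \int_E\rho^{-m}\le C\,\#Z .
\end{equation}
Outside $E$ and the cores, we have $\rho\abs{\nabla g_2}\ge c>0$. In the radial zones this comes from $rh'(r)=1$ and \eqref{eq_transition}, and elsewhere from \eqref{eq_steep}.

\emph{Perturbation.} We set
\[
 g=g_2+\varepsilon_1\sum_{i\,:\,B_i\cap E\ne\emptyset}\frac{\chi_i}{\rho_i}\,\bigl\langle\xi_i,\exp_{x_i}^{-1}(\cdot)\bigr\rangle,
\]
where the vectors $\xi_i$ are independent and uniformly distributed in the unit balls of the spaces $T_{x_i}\M$. The derivatives of order $l\le2$ of $g-g_2$ are bounded by $C\varepsilon_1\rho^{-l}$. We fix $\varepsilon_1\in(0,1)$, depending only on $\M$, so that $g$ has no critical point outside $E$ and the cores.

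If $2B_i$ contains a point $y$ of a core, then $2B_i\subset B_{r(y)/10}(y)$ by \eqref{eq_neck}. The ball $B_i$ then lies in the radial zone and misses $E$. Hence $g=h(r)$ near each core.

We consider an index $i$ of the sum and we freeze the other vectors. In normal coordinates on $B_i$, the critical points of $g$ are the solutions of an equation $\Phi(x)=\xi_i$. Here $\Phi$ is $-\rho_i/\varepsilon_1$ times the Euclidean gradient of the sum of all the other terms, so that $\abs{D\Phi}\le C/\rho_i$. By Sard's theorem, these critical points are almost surely nondegenerate. By the area formula, the expected number of those in $E\cap B_i$ is at most $C\rho_i^{-m}\abs{E\cap B_i}$. Summing over $i$ and using \eqref{eq_E}, we find a choice of the vectors $\xi_i$ for which (iii) holds.

Assertion (ii) follows from \eqref{eq_g1} and from the bounds on $g_2-g_1$ and $g-g_2$. If $\sigma\ge\frac1{100}$, then $v\le\varepsilon/\sigma^2\le C$, thanks to the last term in $\omega$. Thus $\rho\ge1/C$ and $\abs{\nabla g_1}\le C$, and (iv) follows.
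\end{proof}

The number of critical spheres is not controlled, but they create nothing in the intermediate degrees.

\begin{lemma}[Critical spheres create no intermediate class]\label{lem_spheres}
If $g$ is as in proposition~\ref{prop_g}~(iii), then the number of its bars in degree $j$ is at most the number of its isolated critical points.
\end{lemma}

\begin{proof}
Let $t$ be a critical value and let $t_-<t<t_+$ be close to $t$. The number of bars that begin at $t$ is the rank of
\[
 H_j(\{g\le t_+\})\longrightarrow H_j(\{g\le t_+\},\{g\le t_-\}).
\]
The target is a direct sum over the components of the critical set at the level $t$. An isolated point contributes at most one dimension. A sphere of local minima contributes $H_j(\mathbb S^{m-1})=0$. A sphere of local maxima contributes $H_{j-1}(\mathbb S^{m-1})$, which vanishes unless $j=1$. In that case, the corresponding coordinate of a $1$-cycle is its intersection number with the sphere. This number is zero, because the sphere bounds a ball.
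\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of theorem~\ref{thm_extension}]
We take $\varepsilon$, $Z$, $\rho$ and $g$ as in proposition~\ref{prop_g}. Proposition~\ref{prop_removal} applies with a constant $\eta\ge5$ which depends only on $\M$. With lemma~\ref{lem_spheres}, it gives
\[
 N_j(f,5\eta)\le N_j(g,0)\le C\,\#Z\le C(1+S).
\]
If $S\le S_0$, then $\osc g\le C_2$ by proposition~\ref{prop_g}~(iv). No bounded bar of $g$ is then longer than $C_2$, and hence $N_j(f,5\eta+C_2)=0$.

With $\delta_0=5\eta+C_2$, we thus have $N_j(f,\delta_0)\le CS$ in all cases. We apply this to $(\delta_0/\delta)F$, and we conclude by the inequality $\min(1,\delta_0t)\le\delta_0\min(1,t)$.
\end{proof}

\section{Estimates by Sobolev norms}\label{sec_sobolev}

\subsection{Extension}
It remains to construct an extension for which the numbers $\omega_Q$ are summable.

\begin{lemma}[Extension of critical Sobolev functions]\label{lem_sobolev}
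Let $s\in(0,2]$ and $p=m/s$. Every $f\in C^\infty(\M)$ has an extension $F$ as in theorem~\ref{thm_extension} such that
\begin{align*}
 \sum_Q\omega_Q^p&\le C\norm f_{W^{s,p}}^p&&\text{if }s<2,\\
 \#\{Q:\omega_Q>t\}&\le Ct^{-p}\norm f_{W^{2,p}}^p\quad\text{for every }t>0&&\text{if }s=2 .
\end{align*}
\end{lemma}

\begin{proof}
By a partition of unity, $f$ is a sum of boundedly many functions, each of which is represented in a fixed chart onto $\R^m$ by a function $u$ supported in $B_1$. We extend each term by $U(\cdot,r)=u*\varphi_r$, where $\varphi\in C_c^\infty(B_1)$ is an even mollifier, and we let $F$ be the sum of these extensions. It suffices to treat one term. We set
\[
 \beta(y,r)=\inf_{P\text{ affine}}\fint_{B_r(y)}\abs{u-P}.
\]
Convolution with $\varphi_r$ fixes affine functions, and so
\[
 r\abs{\partial_rU}+r^2\abs{\partial_rDU}+r^2\abs{D^2U}\le C\beta .
\]
The covariant Hessian differs from $D^2U$ by $O(\abs{DU})$. Each cell $Q$ that meets the support of $U$ therefore has an associated Euclidean ball $B_Q=B_{\Lambda r_Q}(y_Q)$, where $\Lambda\ge1$ is a constant, such that
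\[
 \omega_Q\le C\bigl(\beta(y_Q,\Lambda r_Q)+e_Q\bigr),\qquad
 e_Q=\min\Bigl(r_Q\fint_{B_Q}\abs u,\ r_Q^2\fint_{B_Q}\abs{Du}\Bigr).
\]
The balls $B_Q$ of a given size have bounded overlap.

We first assume that $s<2$. The sum of $e_Q^p$ over the cells of size $r$ is at most $Cr^{p-m}\norm u_{L^p}^p$ and at most $Cr^{2p-m}\norm{Du}_{L^p}^p$. The first bound is summable over the dyadic values of $r$ when $s<1$, and the second one when $1\le s<2$. Moreover, since $sp=m$,
\[
 \sum_Q\beta(y_Q,\Lambda r_Q)^p\le C\int_0^{4\Lambda}\!\!\int_{\R^m}\frac{\beta(y,r)^p}{r^{1+sp}}\dd y\dd r\le C\norm u_{B^s_{p,p}}^p .
\]
The last inequality is the characterization of Besov spaces of order $0<s<2$ by local affine approximation \cite[section 3.5.1]{Triebel}. We have $B^s_{p,p}=W^{s,p}$ if $s\ne1$, and $W^{1,m}\subset B^1_{m,m}$ because $m\ge2$. This proves the first assertion.

We now assume that $s=2$. Let $w$ be the Hardy--Littlewood maximal function of $\abs{Du}+\abs{D^2u}$. By Poincar\'e's inequality, $\omega_Q\le Cr_Q^2\inf_{B_Q}w$. Hence
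\[
 \#\{Q:\omega_Q>t\}\le C\sum_{k\ge0}2^{km}\,\bigl\lvert\{w>c\,4^kt\}\bigr\rvert\le\frac C{t^{m/2}}\int_{\R^m}w^{m/2},
\]
and the maximal theorem applies since $m/2>1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of theorem~\ref{thm_orders}]
We can assume that $f$ is a Morse function. We apply theorem~\ref{thm_extension}, with $q=p+1$, to the extension of lemma~\ref{lem_sobolev}. If $s<2$, then by \eqref{eq_layer},
\[
 \sum_{I\in\mathcal B_j(f)}\abs I^p\le C\sum_Q\int_0^\infty\delta^{p-1}\min\Bigl(1,\frac{\omega_Q}\delta\Bigr)^{q}\dd\delta\le C\sum_Q\omega_Q^p\le C\norm f_{W^{s,p}}^p,
\]
and this also bounds $\delta^pN_j(f,\delta)$. If $s=2$, then
\[
 N_j(f,\delta)\le C\int_0^1\tau^{q-1}\,\#\{Q:\omega_Q>\tau\delta\}\dd\tau\le\frac C{\delta^p}\norm f_{W^{2,p}}^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_conformal}]
Subtracting from $f$ its mean does not change the lengths of the bars. We then apply theorem~\ref{thm_orders} with $s=1$, and Poincar\'e's inequality.
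\end{proof}

\begin{proof}[Proof of corollary~\ref{cor_rank}]
Let $\delta=b-a$ and $\tilde f=\min(\max(f,a),b)$. If $g$ is a Morse function with $\abs{g-\tilde f}<\delta/4$, then\[
 \{f\le a\}\subset\{g\le a+\delta/4\}\subset\{g\le b-\delta/4\}\subset\{f<b\}.
\]
The rank to be estimated is thus at most $b_j(\M)+N_j(g,\delta/2)$. We apply theorem~\ref{thm_conformal} to $g$, and we let $g$ tend to $\tilde f$ uniformly and in $W^{1,m}$.
\end{proof}

\section{Further problems}\label{sec_problems}

The examples of theorem~\ref{thm_failure} use spikes on a degenerate critical set of a quadratic polynomial. It may be that this is the only obstruction in the intermediate degrees.

\begin{openproblem}\label{pb_three}
Let $1\le j\le m-2$, $s>2$ and $p=m/s>1$, and assume that $2p\ge\max(m-j,j+1)$. Does the first estimate of theorem~\ref{thm_orders} hold?
\end{openproblem}

For integer orders, this is the case $k=3$ and $m/3\le j\le2m/3-1$. A positive answer by our method would require a version of proposition~\ref{prop_removal} along the degenerate directions of the Hessian.

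At the order $2$, the sum $\sum_Q\omega_Q^{m/2}$ diverges in general, even for smooth functions. This is why we only count the bars in that case.

\begin{openproblem}
Is $\sum_{I\in\mathcal B_j(f)}\abs I^{m/2}$ controlled by $\norm f_{W^{2,m/2}}^{m/2}$ when $1\le j\le m-2$?
\end{openproblem}

Finally, our estimates do not involve the modulus of continuity of $f$. This suggests that continuity might not be needed even to define the barcode.

\begin{openproblem}
When $1\le j\le m-2$, does $f\mapsto\mathcal B_j(f)$ extend to a map on the whole space $W^{1,m}(\M)$ which is continuous for the $m$-Wasserstein distance between barcodes?
\end{openproblem}

\end{document}
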